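\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal norm convergence and a criterion for universality in a quantum Lorentz gas with Gross--Pitaevskii potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

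\begin{document}
\maketitle

\begin{abstract}
A quantum particle in $\R^3$ is scattered by $N$ independent obstacles with density $W$, each carrying the potential $N^2V(Nx)$. Basti, Cenatiempo and Teta proved strong resolvent convergence to $-\Delta+4\pi aW$, with any rate slower than $N^{-1/2}$, when zero is a regular energy for $-\Delta+V$. We prove convergence in Hilbert--Schmidt norm for all integrable Rollnik functions $V$ and $W$. If $|x|^{1/2}V$ is integrable, we obtain the exact rate $N^{-1/2}$ and an operator-valued central limit theorem. For bounded, compactly supported $V$ we then drop the regularity assumption: a selfadjoint limit exists if and only if every decaying zero energy solution is $O(|x|^{-3})$. At a zero energy resonance the resolvent tends to zero on the region occupied by the gas.
\end{abstract}

\section{Introduction and main results}

This paper concerns a particle in $\R^3$ moving among many small and strong random scatterers. Let $y_1,y_2,\dots$ be independent random points with probability density $W$, let $Y_N=\{y_1,\dots,y_N\}$, and let $V$ be a real potential. The Hamiltonian is
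\[
H_N=-\Delta+\sum_{i=1}^NV_i^N,\qquad V_i^N(x)=N^2V(N(x-y_i)),
\]
and its expected limit is
\[
H=-\Delta+4\pi aW,
\]
where $a$ is the scattering length of $V$. Put $R_N(z)=(H_N-z)^{-1}$ and $R(z)=(H-z)^{-1}$.

Basti, Cenatiempo and Teta \cite[Theorem 1]{BCT} proved that $N^\beta\|R_N(-\lambda)f-R(-\lambda)f\|_2\to0$ in probability for each $f\in L^2$, each $\beta<1/2$ and large $\lambda$. They assumed that $V\in L^1((1+|x|^4)dx)\cap L^3$, that $W\in L^p$ for some $p>3$, and that zero is neither an eigenvalue nor a resonance of $-\Delta+V$. We strengthen the topology, reach the exact rate, weaken the first two hypotheses to their critical exponents, and determine to what extent the third is needed.

We first fix the definitions. The Rollnik class $\cR$ consists of the functions $U$ with
\[
\|U\|_\cR^2=\iint\frac{|U(x)|\,|U(y)|}{|x-y|^2}\,dx\,dy<\infty .
\]
It contains $L^{3/2}(\R^3)$, and its elements are infinitesimally form bounded with respect to $-\Delta$, see \cite{S}. For $V,W\in L^1\cap\cR$ we define $H_N$ and $H$ as form sums. Let
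\[
\cZ=\{\zeta\in\dot H^1(\R^3):(-\Delta+V)\zeta=0\}.
\]
Zero is an eigenvalue if $\cZ\cap L^2\ne\{0\}$, a resonance if $\cZ\not\subset L^2$, and regular if $\cZ=\{0\}$. If $\int V\zeta=0$ for all $\zeta\in\cZ$, then $(-\Delta+V)\phi_0=0$ has a solution with $\phi_0-1\in\dot H^1$. The scattering length $a=(4\pi)^{-1}\int V\phi_0$ does not depend on the choice of this solution. Below, $o_\PP$ and $O_\PP$ refer to convergence and boundedness in probability, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

\begin{theorem}\label{th:main}
Let $V\in L^1\cap\cR$ with $\cZ=\{0\}$, let $W\in\cR$, and let $z\in\mathbb C\setminus\sigma(H)$. Then $z\notin\sigma(H_N)$ with probability tending to one, and $\|R_N(z)-R(z)\|_\HS\to0$ in probability. More precisely, if $|x|^sV\in L^1$, then
\[
\|R_N(z)-R(z)\|_\HS=\begin{cases}o_\PP(N^{-s})&\text{if }0\le s<1/2,\\ O_\PP(N^{-1/2})&\text{if }s=1/2.\end{cases}
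\]
\end{theorem}

\begin{remark}
The hypotheses of \cite{BCT} imply ours with $s=1/2$. The condition on $W$ is simply $\E|y_1-y_2|^{-2}<\infty$, and it holds if $W\in L^{3/2}$. Neither the exponent $3/2$ nor the moment exponent $1/2$ can be lowered, see Remarks \ref{rem:W} and \ref{rem:V}.
\end{remark}

The same proof identifies the leading error. Let $\Pi_z(y)$ be the rank one operator with kernel $R(z;x,y)R(z;y,x')$.

\begin{theorem}\label{th:clt}
Under the assumptions of Theorem \ref{th:main} with $s=1/2$, we have $\E\|\Pi_z(y_1)\|_\HS^2<\infty$ and
\[
\sqrt N\big(R_N(z)-R(z)\big)=-\frac{4\pi a}{\sqrt N}\sum_{i=1}^N\big(\Pi_z(y_i)-\E\Pi_z(y_1)\big)+o_\PP(1)
\]
in Hilbert--Schmidt norm. The left side converges in distribution, in the Hilbert--Schmidt class, to the centered Gaussian operator with the covariance of $4\pi a\,\Pi_z(y_1)$. If $a\ne0$ this limit is almost surely nonzero, so the rate $N^{-1/2}$ is exact.
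\end{theorem}

The last result covers the potentials excluded so far.

\begin{theorem}\label{th:thr}
Let $V$ be bounded and compactly supported, with $\cZ\ne\{0\}$, and let $z\notin\R$. In \textup{(a)} and \textup{(b)} assume $W\in L^2$. In \textup{(c)}, $W$ is any probability density.
\begin{itemize}
\item[\textup{(a)}] If every $\zeta\in\cZ$ is $O(|x|^{-3})$, then $R_N(z)f\to R(z)f$ in probability for all $f\in L^2$. However, $\|R_N(z)-R(z)\|\ge1/(2|z|)$ with probability tending to one.
\item[\textup{(b)}] If $\cZ\subset L^2$ but some $\zeta\in\cZ$ is not $O(|x|^{-3})$, then no subsequence of $H_N$ converges in probability, in the strong resolvent sense, to a selfadjoint operator.
\item[\textup{(c)}] If zero is a resonance, then $\E\|R_N(z)f\|_2^2\to0$ for every $f\in L^2$ vanishing a.e.\ on $\{W=0\}$. In particular, the conclusion of \textup{(b)} holds here too.
\end{itemize}
\end{theorem}

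Thus, for bounded and compactly supported $V$ and $W\in L^2$, the universal limit holds in norm exactly when $\cZ=\{0\}$. It holds strongly exactly when the elements of $\cZ$ have no monopole or dipole tail. For radial $V$, cases (a), (b) and (c) occur when the lowest angular momentum in $\cZ$ is at least $2$, equal to $1$, and equal to $0$. In case (b) universality fails although $a$ is finite. In case (c), if $W>0$ a.e., the resolvent tends strongly to zero.

Two questions remain open. We do not identify the weak limit of the resolvent in case (b). In case (c), when the gas fills only a domain, one expects the Dirichlet Laplacian outside it; we do not prove this boundary condition.

The earlier work closest to \cite{BCT} treats point interactions and hard spheres. Strong convergence and Gaussian fluctuations of matrix elements for these models go back to \cite{FHT} and \cite{FOT}. H\"ofer and Jansen \cite{HJ} removed the large spectral parameter for hard spheres with a Lipschitz, compactly supported density, and described the fluctuations of each solution pathwise. Cafiero, Correggi and Fermi \cite{CCF} recently treated uniformly separated point interactions of negative scattering length by $\Gamma$-convergence, obtaining norm resolvent convergence when the particle is trapped. Here there is no trap, and $H_N$ need not be bounded below uniformly in $N$.

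\section{Line of the proof}

We now set up the notation and explain the three arguments. Write $\h=L^2(\R^3)$ and $\alpha=4\pi a$. The symbol $G^\lambda$ stands for $(-\Delta+\lambda)^{-1}$ and for its kernel $e^{-\sqrt\lambda|x|}/(4\pi|x|)$. We shall fix a large $\lambda\ge1$ and put $G=G^\lambda$, $R=R(-\lambda)$. Constants may depend on $V,W,\lambda$, but not on $N$, and $N$ is always taken large.

Write $V=Ju^2$, with $u=|V|^{1/2}$ and $J(x)=\pm1$. Since $uG^0u$ is Hilbert--Schmidt, the selfadjoint operator $L=J+uG^0u$ is Fredholm. The map $\kappa\mapsto\zeta=-G^0u\kappa$ is a bijection from $\ker L$ to $\cZ$, with inverse $\zeta\mapsto Ju\zeta$. Let $P$ be the orthogonal projection onto $\ker L$, and put $c_0=\|(L+P)^{-1}\|^{-1}$. If $Pu=0$, then $\mu=(L+P)^{-1}u$ satisfies
\[
L\mu=u,\qquad P\mu=0,\qquad\phi_0=1-G^0u\mu,\qquad\alpha=(u,\mu).
\]
For bounded, compactly supported $V$ we have
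\[
-4\pi\zeta(x)=\frac1{|x|}\int u\kappa\,d\xi+\frac x{|x|^3}\cdot\int\xi\,u\kappa\,d\xi+O(|x|^{-3}).
\]
Hence case (c) of Theorem \ref{th:thr} means $Pu\ne0$, and case (a) means $P(up)=0$ for every affine function $p$.

Let $\h_N=\bigoplus_{i=1}^N\h$, with norm $\|X\|^2=N^{-1}\sum_i\|X_i\|_2^2$. Define $A:H^1\to\h_N$ by $A\psi=(A_i\psi)_i$, where $(A_i\psi)(\xi)=u(\xi)\psi(y_i+\xi/N)$. Then
\[
A^*X=\sum_iN^2(uX_i)(N(\cdot-y_i)),\qquad\sum_iV_i^N=A^*JA .
\]
The operator $M=J+AGA^*$ splits as $M=L_N+K$. The diagonal blocks are $L_N=J+uG^{\lambda/N^2}u$, and $\|L_N-L\|\le C/N$. We have $K_{ii}=0$, while for $i\ne j$ the block $K_{ij}$ has kernel
\[
N^{-1}u(\xi)\,G\big(y_i-y_j+(\xi-\xi')/N\big)\,u(\xi').
\]
A direct computation in $H^{-1}$ gives
\begin{equation}\label{eq:res}
(H_N+\lambda)G(f-A^*X)=f+A^*J(AGf-MX).
\end{equation}
On the event $\cE_N=\{\|K\|\le c_0/4\}$ we have $\|(M+P)^{-1}\|\le2/c_0$, and we define
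\[
\tilde R_N=G-GA^*(M+P)^{-1}AG .
\]
If $P=0$, then \eqref{eq:res} shows that on $\cE_N$ we have $-\lambda\notin\sigma(H_N)$ and $\tilde R_N=R_N(-\lambda)$.

For Theorems \ref{th:main} and \ref{th:clt} we use the trial charges
\[
Qf=\big((Rf)(y_i)\,\mu\big)_{i=1}^N .
\]
The idea of reading the charges off the limit solution is also used in \cite{HJ}. Since $PQ=0$, completing the square gives
\begin{equation}\label{eq:square}
\begin{gathered}
\tilde R_N=G-U-D^*(M+P)^{-1}D,\\
U=GA^*Q+Q^*AG-Q^*MQ,\qquad D=AG-MQ .
\end{gathered}
\end{equation}
The operator $U$ is an explicit sum over single obstacles and pairs, and the residual $D$ enters only quadratically. No separation of the obstacles is needed.

For parts (a) and (b) of Theorem \ref{th:thr} we estimate the error caused by adding $P$ to $M$. This does require information on the configuration. Put
\[
\ell=N^{-1/3},\qquad b_i=\frac1N\sum_{j\ne i}|y_i-y_j|^{-2},\qquad n_N=\sum_i\one_{B(y_i,\ell)} .
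\]
Fix a ball $B_*$ with $\int_{B_*}W>0$. Let $I$ be the set of indices $i$ such that $y_i\in B_*$ and $|y_i-y_j|>3\ell$ for all $j\ne i$. We consider the conditions
\begin{description}
\item[(Y1)] $\min_{i\ne j}|y_i-y_j|\ge N^{-3/4}$;
\item[(Y2)] $\max_iN^{-1}\sum_{j\ne i}G(y_i-y_j)\le\lambda^{-1/4}\|W\|_2$;
\item[(Y3)] $N^{-1}\sum_ib_i^2+\|n_N\|_2^2\le\Lambda$;
\item[(Y4)] $|I|\ge c_1N$.
\end{description}

\begin{lemma}\label{lm:Y}
Let $W\in L^2$. Then \textup{(Y1)--(Y3)} hold with probability at least $1-C/\Lambda-o(1)$. For some $c_1>0$, \textup{(Y4)} has probability at least $c_1$ for all large $N$.
\end{lemma}

\begin{proof}
Young's inequality gives $\PP(|y_1-y_2|<t)\le C\|W\|_2^2t^3$, so (Y1) fails with probability $O(N^{-1/4})$. In (Y2) and (Y3) we may therefore delete the terms with $|y_i-y_j|<N^{-3/4}$.

Given $y_i$, the truncated terms in (Y2) are independent and lie in $[0,N^{3/4}]$. Their mean is at most $(8\pi\sqrt\lambda)^{-1/2}\|W\|_2$. By Chernoff's bound the truncated condition fails with probability at most $Ne^{-cN^{1/4}}$.

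After truncation,
\[
\E b_i^2\le CN^{-1/4}\|W\|_2^2+\|W\|_2\,\big\|W*|x|^{-2}\big\|_4^2\le C,
\]
by the Hardy--Littlewood--Sobolev inequality and $W\in L^{12/7}$. Also $\E\|n_N\|_2^2\le C(1+\|W\|_2^2)$. Markov's inequality gives (Y3).

Finally, $\E|I|/N\to\int_{B_*}We^{-36\pi W}>0$ by Lebesgue differentiation. Since $|I|\le N$, the claim on (Y4) follows.
\end{proof}

In case (c) we look at the solution on the scale $\ell$. There the obstacles form a Poisson process, and each acts as a point interaction of infinite scattering length, as a single resonant potential does \cite[Ch.~I.1]{AGHH}. Weak limits of $R_N(z)f$ then give stationary zero energy solutions for this random medium. We prove that all such solutions vanish.

Section \ref{sec:apriori} contains the bounds on $K$ and on the kernel of $R$. Section \ref{sec:mono} evaluates \eqref{eq:square}. Section \ref{sec:dip} deals with zero energy eigenvalues, and Section \ref{sec:stat} with stationary solutions. The theorems are proved in Section \ref{sec:proof}.

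\section{A priori estimates}\label{sec:apriori}

In this section and the next we assume the hypotheses of Theorem \ref{th:main}, or those of Theorem \ref{th:thr}(a) or (b). In the latter cases we take $s=1/2$. For a function $F$ with values in $\mathbb C$ or $\h$, we write $|F(y)|$ for the norm of its value, $[F]_q=(\int W|F|^q)^{1/q}$, and $\tau_hF=F(\cdot+h)$. Set
\[
\eps_\lambda^2=\iint W(y)W(y')G(y-y')^2\,dy\,dy',\qquad\vartheta(h)=\min(1,|h|^{2/3}).
\]
Then $\eps_\lambda\to0$ as $\lambda\to\infty$. Since $\eps_\lambda=\|W^{1/2}GW^{1/2}\|_\HS$, we have
\begin{equation}\label{eq:form}
[\tau_hF]_2^2\le\eps_\lambda\big(\|\nabla F\|_2^2+\lambda\|F\|_2^2\big).
\end{equation}
From now on $\lambda$ is so large that $24|\alpha|\eps_\lambda\le1$. In particular $-\lambda\notin\sigma(H)$.

Let $g(y)=G(y-\cdot)\in\h$. From $G*G=e^{-\sqrt\lambda|x|}/(8\pi\sqrt\lambda)$ we see that $|g|$ is constant and $|\tau_hg-g|^2\le C\vartheta(h)$.

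\begin{lemma}\label{lm:r}
There is a real $\h$-valued function $r$ such that $(Rf)(y)=(r(y),f)$ a.e.\ for all $f\in\h$. With $\nu=Wr$, it satisfies $r=g-\alpha G\nu$ and
\begin{equation}\label{eq:r}
\sup_h\big([\tau_hr]_{12}+[\tau_hG\nu]_{12}\big)\le C,\qquad\int|\hat\nu(k)|^2|k|^{-4/3}\,dk\le C .
\end{equation}
\end{lemma}

\begin{proof}
We first show by Moser's argument that, for $q\ge2$,
\begin{equation}\label{eq:moser}
[\tau_hG(WF)]_q\le q\eps_\lambda[F]_q .
\end{equation}
By positivity of $G$ and monotone convergence, we may assume that $F\ge0$ and that $WF$ is bounded with compact support. Then $\varphi=G(WF)\in H^2$ is nonnegative. Testing its equation with $\varphi^{q-1}$ gives
\[
\frac{4(q-1)}{q^2}\|\nabla\varphi^{q/2}\|_2^2+\lambda\|\varphi^{q/2}\|_2^2=\int WF\varphi^{q-1}\le[F]_q[\varphi]_q^{q-1}.
\]
By \eqref{eq:form}, $[\tau_h\varphi]_q^q\le q\eps_\lambda[F]_q[\varphi]_q^{q-1}$. Using this first with $h=0$ and then with general $h$, we get \eqref{eq:moser}.

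By \eqref{eq:moser} with $q=12$, the equation $r=g-\alpha G(Wr)$ has a unique solution with $[r]_{12}<\infty$. Its right side defines $r$ a.e.\ in $\R^3$, and the first bound in \eqref{eq:r} follows. For $f\in\h$, the function $\psi=(r,f)$ has $[\psi]_2<\infty$, so $W\psi\in H^{-1}$ by \eqref{eq:form}. Hence $\psi=Gf-\alpha G(W\psi)$ lies in $H^1$ and equals $Rf$.

The integral in \eqref{eq:r} is at most
\[
C\iint\frac{|\nu(y)|\,|\nu(y')|}{|y-y'|^{5/3}}\,dy\,dy'\le C\|W\|_\cR^{5/3}[r]_6^2,
\]
by H\"older's inequality with exponents $6/5$ and $6$.
\end{proof}

\begin{lemma}\label{lm:K}
Let $Z=N\|K_{12}\|_\HS$. Then
\[
\PP(\cE_N^c)\le16c_0^{-2}\|V\|_1^2\eps_\lambda^2,\qquad\E\big[Z^2(1+|r(y_1)|^2)|r(y_2)|^2\big]\le CN^{1/3}.
\]
\end{lemma}

\begin{proof}
For every $\lambda\ge0$ the function $(G^\lambda)^2$ is a positive mixture of Gaussians. So, for $0\le F\in L^1$, the integral $\iint F(x)F(x')G^\lambda(x-x'+h)^2dx\,dx'$ is largest at $h=0$. With $F=W$ this gives $\E Z^2\le\|V\|_1^2\eps_\lambda^2$. With $F=|V|$ and $\lambda=0$ it gives $Z\le N\|V\|_\cR$.

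The first claim follows from $\E\|K\|_\HS^2\le\E Z^2$. By H\"older's inequality and \eqref{eq:r}, the expectation in the second is at most $C(\E Z^{12/5})^{5/6}\le C(N^{2/5})^{5/6}$.
\end{proof}

\begin{lemma}\label{lm:mu}
Let $\rho=u\mu$ and $\delta_N=\int(|V|+|\rho|)(\xi)\,\vartheta(\xi/N)\,d\xi$. Then $\delta_N=o(N^{-s})$.
\end{lemma}

\begin{proof}
The functions $N^s\vartheta(\xi/N)$ are bounded by $|\xi|^s$ and tend to zero pointwise. It therefore suffices to show that $\mu\in L^2(\langle\xi\rangle^sd\xi)$. This is clear if $V$ has compact support, so let $P=0$. The inequality
\[
\langle\xi\rangle^s\langle\xi'\rangle^{-s}|\xi-\xi'|^{-2}\le C(1+|\xi-\xi'|^{-2})
\]
shows that $uG^0u$ is Hilbert--Schmidt on the weighted space. There $L$ is injective, hence invertible by the Fredholm alternative. Since $u$ belongs to that space, so does $\mu$.
\end{proof}

\section{Monopole approximation}\label{sec:mono}

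Here we evaluate \eqref{eq:square}. We identify Hilbert--Schmidt operators with their kernels in $\h\otimes\h$, and write $f\odot f'=f\otimes f'+f'\otimes f$. Put $\Pi=r\otimes r$ and
\[
T_N=\frac\alpha N\sum_{i=1}^N\big(\Pi(y_i)-\E\Pi(y_1)\big).
\]
By Lemma \ref{lm:r}, $\E\|T_N\|_\HS^2\le C/N$.

\begin{proposition}\label{pr:mono}
$\E\big[\one_{\cE_N}\|\tilde R_N-R+T_N\|_\HS\big]=o(N^{-s})$.
\end{proposition}

In view of \eqref{eq:square} and Lemma \ref{lm:mu}, it is enough to prove two lemmas.

\begin{lemma}\label{lm:D}
$\E\|D\|_\HS^2\le C(\delta_N+N^{-2/3})$.
\end{lemma}

\begin{lemma}\label{lm:U}
$\|\E U-(G-R)\|_\HS\le C(\delta_N+N^{-1})$ and $\E\|U-\E U-T_N\|_\HS^2=o(N^{-1})$.
\end{lemma}

Both proofs use the averages
\[
S=\int\rho(\xi)\tau_{\xi/N}\,d\xi,\qquad S^*=\int\rho(\xi)\tau_{-\xi/N}\,d\xi,
\]
and the functions
\[
\sigma=(S^*-\alpha)\nu,\qquad r_N=g-GS^*\nu=r-G\sigma .
\]
The second bound in \eqref{eq:r} gives $\|(\tau_h-1)G\nu\|_{H^1}^2\le C\vartheta(h)$. As $\int\rho=\alpha$, it follows that $\|G\sigma\|_{H^1}^2\le C\delta_N$. Together with \eqref{eq:form} and \eqref{eq:r}, these bounds give
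\begin{equation}\label{eq:rN}
[\tau_hr_N-r]_2^2\le C(\vartheta(h)+\delta_N),\qquad[\tau_hr_N]_{12}\le C .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:D}]
We have $\|D\|_\HS^2=N^{-1}\sum_i\int|D_i(\xi)|^2d\xi$, where
\[
D_i(\xi)=u(\xi)g(y_i+\xi/N)-(L_N\mu)(\xi)\,r(y_i)-\sum_{j\ne i}(K_{ij}\mu)(\xi)\,r(y_j).
\]
Given $y_i$, the terms of the last sum are independent, with mean $N^{-1}u(\xi)(GS^*\nu)(y_i+\xi/N)$. By Lemma \ref{lm:K}, their conditional variances contribute at most
\[
N^{-1}\|\mu\|_2^2\,\E[Z^2|r(y_2)|^2]\le CN^{-2/3}.
\]
Since $L\mu=u$, the conditional mean of $D_i(\xi)$ is
\[
u(\xi)\big(r_N(y_i+\xi/N)-r(y_i)\big)-\big((L_N-L)\mu\big)(\xi)\,r(y_i)+N^{-1}u(\xi)(GS^*\nu)(y_i+\xi/N).
\]
The first term contributes at most $C\delta_N$ by \eqref{eq:rN}, and the others at most $CN^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:U}]
Put $\alpha_N=(\mu,L_N\mu)=\alpha+O(1/N)$ and $\Phi_{ij}=N(\mu,K_{ij}\mu)\,r(y_i)\odot r(y_j)$. Then
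\[
U=\frac1N\sum_i\big(r\odot Sg-\alpha_N\,r\otimes r\big)(y_i)-\frac1{N^2}\sum_{i<j}\Phi_{ij}.
\]
Moreover $\E(\Phi_{ij}\mid y_i)=\Phi(y_i)$, where $\Phi=r\odot SGS^*\nu$ is bounded in $L^2(W)$.

\emph{The mean.} Up to $O(1/N)$, the operator $\E U$ equals
\[
\int S^*\nu\odot g-\alpha\int\nu\otimes r-\int S^*\nu\otimes GS^*\nu
=\alpha\int g\otimes\nu+\int\sigma\odot(g-\alpha G\nu)-\int\sigma\otimes G\sigma .
\]
Here we inserted $S^*\nu=\alpha\nu+\sigma$ and used $r=g-\alpha G\nu$. The first term on the right is $\alpha GWR=G-R$. The last has norm at most $C\|G\sigma\|_{H^1}^2\le C\delta_N$. For the middle one, $G\nu\in H^1$ gives $\|\int\sigma\otimes g\|_\HS=\|G\sigma\|_2\le C\delta_N$. Also, by \eqref{eq:r} and $|e^{ik\cdot h}-1|\le2\vartheta(h)\langle k\rangle^{2/3}$,
\[
\Big\|\int\sigma\otimes G\nu\Big\|_\HS\le C\int d\xi\,|\rho(\xi)|\int dk\,\frac{|e^{ik\cdot\xi/N}-1|\,|\hat\nu(k)|^2}{k^2+\lambda}\le C\delta_N .
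\]

\emph{The fluctuation.} We use Hoeffding's decomposition. The variables
\[
\Phi_{ij}-\Phi(y_i)-\Phi(y_j)+\E\Phi(y_1),\qquad i<j,
\]
are pairwise orthogonal. By Lemma \ref{lm:K} each has second moment at most $CN^{1/3}$. Hence, up to an error with second moment $O(N^{-5/3})$,
\[
U-\E U=\frac1N\sum_i\big(F_N(y_i)-\E F_N(y_1)\big),\qquad F_N=r\odot Sr_N-\alpha\,r\otimes r .
\]
By \eqref{eq:rN} and interpolation, $[Sr_N-\alpha r]_4\to0$. So $F_N\to\alpha\Pi$ in $L^2(W)$, and the claim follows by independence.
\end{proof}

\section{Dipole terms}\label{sec:dip}

In this section we are in case (a) or (b) of Theorem \ref{th:thr}, so $Pu=0$. We fix $\lambda$ large enough that, in addition, $8\|V\|_1\|W\|_2\lambda^{-1/4}\le c_0$. Constants may now depend on $\Lambda$.

\begin{proposition}\label{pr:dip}
Let $Y_N$ satisfy \textup{(Y1)--(Y3)} along a sequence $N\to\infty$. Then $\cE_N$ holds for large $N$, and:
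\begin{itemize}
\item[\textup{(i)}] For $f\in C_c^\infty$, $(H_N+\lambda)\tilde R_Nf\wto f$ in $L^2$. In case \textup{(a)}, $\|(H_N+\lambda)\tilde R_Nf-f\|_2\le C_fN^{-1/4}$.
\item[\textup{(ii)}] In case \textup{(b)}, suppose that \textup{(Y4)} also holds. Then there are $\Psi_N\in D(H_N)$, bounded in $L^2$ and not tending weakly to zero, such that $(H_N+\lambda)\Psi_N\wto0$.
\end{itemize}
\end{proposition}

Let $V$ be supported in $B(0,r_0)$ and put $B_i=B(y_i,r_0/N)$. By (Y1) these balls are disjoint, so
\begin{equation}\label{eq:Astar}
\|A^*X\|_2\le CN\|X\|.
\end{equation}
The function $A^*X$ is supported in $\bigcup_iB_i$, whose measure tends to zero. Thus any sequence of this form that is bounded in $L^2$ tends weakly to zero. On bounded sets $G^{\lambda/N^2}-G^0=-\sqrt\lambda/(4\pi N)+O(N^{-2})$. Since $Pu=0$, this gives
\begin{equation}\label{eq:PL}
\|PL_N\|=\|L_NP\|\le CN^{-2}.
\end{equation}

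\begin{lemma}\label{lm:X}
Assume \textup{(Y1)--(Y3)}. Then $\cE_N$ holds. If $h_i\in C^2(\overline{B_i})$, $|h_i|\le1$, and $X=(M+P)^{-1}(A_ih_i)_i$, then $\max_i\|X_i\|_2\le C$ and
\[
N^2\|PX\|^2\le C+\frac CN\sum_i\sup_{B_i}|\nabla h_i|^2 .
\]
In case \textup{(a)}, $N\|PX\|\le CN^{-1/4}(1+\max_i\sup_{B_i}|\nabla^2h_i|)$.
\end{lemma}

\begin{proof}
By (Y1), $\|K_{ij}\|\le2N^{-1}\|V\|_1G(y_i-y_j)$. So (Y2) gives $\sum_j\|K_{ij}\|\le c_0/4$ for each $i$. Schur's test gives $\cE_N$, and a Neumann series in the norm $\max_i\|X_i\|_2$ gives the first bound.

The equation for $X$ reads $(L_N+P)X_i=A_i\tilde h_i$, where
\[
\tilde h_i(x)=h_i(x)-\frac1N\sum_{j\ne i}\int G(x-y_j-\xi/N)\,u(\xi)X_j(\xi)\,d\xi .
\]
Since $|\nabla^mG(x)|\le C|x|^{-1-m}$, on $B_i$ we have $|\nabla(\tilde h_i-h_i)|\le Cb_i$ and $|\nabla^2(\tilde h_i-h_i)|\le CN^{3/4}b_i$. By \eqref{eq:PL}, $PX_i=PA_i\tilde h_i+O(N^{-2})$. The operator $PA_i$ annihilates constants, so $\|PA_i\tilde h_i\|_2\le CN^{-1}\sup_{B_i}|\nabla\tilde h_i|$. In case (a) it annihilates affine functions, and the bound becomes $CN^{-2}\sup_{B_i}|\nabla^2\tilde h_i|$. We conclude by (Y3).
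\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:dip}]
(i) Let $X=(M+P)^{-1}AGf$. By \eqref{eq:res}, $(H_N+\lambda)\tilde R_Nf=f+A^*JPX$. The function $Gf$ and its derivatives are bounded, so Lemma \ref{lm:X} and \eqref{eq:Astar} give the claims.

(ii) Choose a real $\kappa\in\ker L$ with $d=\int\xi\,u\kappa\ne0$, and recall that $\int u\kappa=0$. For a vector $k\in\R^3$, to be fixed at the end, put
\[
X_i^0=Ne^{ik\cdot y_i}\kappa\,\one_{\{i\in I\}},\qquad X'=(M+P)^{-1}KX^0,\qquad\Psi_N=GA^*(X^0-X').
\]
The constants below do not depend on $k$. By \eqref{eq:res},
\begin{equation}\label{eq:Psi}
(H_N+\lambda)\Psi_N=A^*J(L_NX^0+PX').
\end{equation}
We have $(KX^0)_i=A_ih_i$, with
\[
h_i(x)=\sum_{j\in I\setminus\{i\}}e^{ik\cdot y_j}\int G(x-y_j-\xi/N)\,u(\xi)\kappa(\xi)\,d\xi .
\]
The points $y_j$ in this sum lie in $B_*$, at distance more than $3\ell$ from each other and from $y_i$. Comparison with integrals gives
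\begin{equation}\label{eq:sums}
\sum_{j\in I\setminus\{i\}}|y_i-y_j|^{-2}\le CN,\qquad\sum_{j\in I\setminus\{i\}}|y_i-y_j|^{-4}\le C\ell^{-4}.
\end{equation}
Since $\int u\kappa=0$, the first bound gives $|h_i|\le C$ on $B_i$.

To estimate $\nabla h_i$, put
\[
p_j=\tfrac3{4\pi}e^{ik\cdot y_j}\one_{B(y_j,\ell)}\one_{\{j\in I\}},\qquad p=\sum_jp_j,\qquad T=\nabla(d\cdot\nabla)G .
\]
The function $p$ is bounded by one and supported in a fixed ball. The operator $T$ is bounded on $L^2$ and $L^4$, by Mikhlin's theorem. Take $x\in B_i$ and $x'\in B(y_i,\ell)$. By Taylor's formula, the gradient at $x$ of the $j$-th term of $h_i$ equals $-Tp_j(x')+O(\ell N^{-1}|y_i-y_j|^{-4})$. Thus \eqref{eq:sums} gives $|\nabla h_i(x)|\le C+|T(p-p_i)(x')|$. We square, average over $x'$, use $\|Tp_i\|_2^2\le C/N$, and sum over $i$. By (Y3),
\[
\frac1N\sum_i\sup_{B_i}|\nabla h_i|^2\le C+C\int n_N|Tp|^2\le C+C\|n_N\|_2\|Tp\|_4^2\le C .
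\]
Lemma \ref{lm:X} now gives $\max_i\|X_i'\|_2\le C$ and $\|PX'\|\le C/N$. By \eqref{eq:PL} also $\|L_NX^0\|\le C/N$. Hence \eqref{eq:Psi} is bounded in $L^2$ and tends weakly to zero.

Next, $\|GA^*X'\|_2\le C$, and
\[
\|GA^*X^0\|_2^2\le\sum_{i,j\in I}\Big|\iint(u\kappa)(\xi)(u\kappa)(\xi')\,(G*G)\big(y_i-y_j+(\xi-\xi')/N\big)\,d\xi\,d\xi'\Big| .
\]
The function $G*G$ is Lipschitz, with second derivatives $O(1/|x|)$. So the diagonal terms are $O(1/N)$, and the others are $O(N^{-2}|y_i-y_j|^{-1})$. By \eqref{eq:sums}, $\Psi_N$ is bounded in $L^2$.

Finally let $\varphi=\chi e^{ik\cdot x}$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ near $\overline{B_*}$. Then
\[
\big|((-\Delta+\lambda)\varphi,\Psi_N)\big|=|(A\varphi,X^0-X')|\ge|I|\,\Big|\int e^{-ik\cdot\xi/N}u\kappa\,d\xi\Big|-C\ge c_1|k\cdot d|-C-o(1).
\]
It remains to choose $k$ with $c_1|k\cdot d|>C$.
\end{proof}

\section{Stationary solutions}\label{sec:stat}

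This section contains the Liouville theorem needed at a resonance. Its notation is independent of the preceding sections. Let $\omega$ be a homogeneous Poisson process in $\R^3$ with positive intensity. For a square integrable function $v$ of $\omega$, put $v_\omega(x)=v(\omega-x)$. We call $v$ a \emph{stationary solution} if, almost surely and after a change on a null set of $x$, the function $v_\omega$ is harmonic off $\omega$ and
\begin{equation}\label{eq:bc}
v_\omega(x)=\frac q{|x-y|}+O(|x-y|)\qquad\text{as }x\to y
\end{equation}
at each $y\in\omega$, with a charge $q$ depending on $y$ and $\omega$. Operators with Poisson point interactions are constructed in \cite{KMN}, and spectral theory on stationary fields is studied in \cite{DS}. We do not need their results.

\begin{proposition}\label{pr:liou}
Every stationary solution is zero.
\end{proposition}

We may assume that $v$ is real. We first show that $v$ responds to the insertion of points through a real symmetric kernel. Four inserted points can then be tuned to a resonance, which leads to a contradiction.

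Let $B=B(0,1/8)$ and $B'=B(0,1/2)$. Fix $\gamma\in C_c^\infty(B(0,3/8))$ with $0\le\gamma\le1$ and $\gamma=1$ on $B(0,1/4)$. Let $\mathcal H$ be the closed subspace of $L^2(B')$ of functions harmonic in $B'\setminus\overline B$. The Wronskian
\[
\mathsf w(f,f')=\int\nabla\gamma\cdot(f\nabla f'-f'\nabla f)
\]
is a bounded antisymmetric form on $\mathcal H$.

Write $\omega=\omega^e\cup\eta$ with $\eta=\omega\cap B$ and $\omega^e=\omega\setminus B$, and let $\varpi$ be the law of $\eta$. Note that $\varpi(\{\emptyset\})>0$. Let $\mathcal C$ be the event that $\omega^e$ has no point in $B'$. For fixed $\omega^e$, let $v_\eta$ be the restriction of $v_{\omega^e\cup\eta}$ to $B'$.

\begin{lemma}\label{lm:rec}
For almost every $\omega^e\in\mathcal C$,
\begin{equation}\label{eq:rec}
\mathsf w(v_\eta-v_\emptyset,\,v_{\eta'}-v_\emptyset)=0\qquad\text{for $\varpi\otimes\varpi$-a.e. }(\eta,\eta').
\end{equation}
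\end{lemma}

\begin{lemma}\label{lm:loc}
Let $(v_\eta)$ be a measurable family of real functions on $B'$ with $\int\|v_\eta\|_{L^2(B')}^2\,d\varpi<\infty$. Assume \eqref{eq:rec}, and assume that, for a.e.\ $\eta$, $v_\eta$ is harmonic off $\eta$ and satisfies \eqref{eq:bc} on $\eta$. If $v_\emptyset\not\equiv0$, then $v_{\{y\}}$ has charge zero for a.e.\ $y\in B$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:rec}]
Let $\phi,\psi$ be functions of $\eta$ with mean zero, and let $\theta$ be a function of $\omega^e$ depending on a bounded region only. All three take values in $[-1,1]$. We claim that
\begin{equation}\label{eq:claim}
\E\Big[\one_{\mathcal C}\,\theta\iint\phi(\eta)\psi(\eta')\,\mathsf w(v_\eta,v_{\eta'})\,\varpi(d\eta)\varpi(d\eta')\Big]=0 .
\end{equation}
This proves the lemma. Indeed, since $\theta$ is arbitrary, the double integral vanishes almost surely on $\mathcal C$. For $\phi$ take a multiple of $\phi_1-\varpi(\{\emptyset\})^{-1}(\int\phi_1\,d\varpi)\one_{\{\emptyset\}}$. Then $\int\phi\,v_\eta\,d\varpi$ is the same multiple of $\int\phi_1(v_\eta-v_\emptyset)\,d\varpi$. Choose $\psi$ likewise from $\psi_1$, and let $\phi_1,\psi_1$ run over the indicators of a countable generating algebra.

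\emph{Step 1: a coupling.} Mark each $j\in\Z^3$ with probability $\eps$, independently of the other sites and of $\omega$. Call $j$ active if it is marked and $\omega$ has no point in $j+(B'\setminus B)$. Let $\omega^0$ be $\omega$ with the points in $j+B$ removed for all marked $j$. Put $\eta_j=(\omega-j)\cap B$. Independently for each active $j$, replace $\eta_j$ by a configuration $\eta_j'$ with law
\[
\big(1+\theta(\omega^0-j)\,\phi(\eta_j)\,\psi(\eta')\big)\,\varpi(d\eta').
\]
Call the result $\omega'$. Given the marks and $\omega^0$, the pairs $(\eta_j,\eta_j')$ are independent, and both marginals are $\varpi$. So, given the marks, $\omega'$ has the same law as $\omega$. The joint law is invariant under $\Z^3$. Therefore the variables
\[
Z_j=\one_{\{j\text{ active}\}}\,\mathsf w\big(v_\omega(\cdot+j),v_{\omega'}(\cdot+j)\big)
\]
are identically distributed and integrable.

\emph{Step 2: $\E Z_0=0$.} The current $\mathcal J=v_\omega\nabla v_{\omega'}-v_{\omega'}\nabla v_\omega$ is divergence free off $\omega\cup\omega'$. By \eqref{eq:bc}, it has no flux through a small sphere around a point of $\omega\cap\omega'$. Hence $\int\nabla\chi\cdot\mathcal J=0$ if $\chi\in C_c^\infty$ is locally constant near $\omega\cup\omega'$ and vanishes on $j+B$ for all active $j$.

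Let $\Lambda_n=\Z^3\cap[-n,n]^3$ and $m=n^{1/4}$. With probability tending to one, each ball $B(j,3)$, $j\in\Lambda_n$, contains at most $m$ points of $\omega\cup\omega'$. Then $B(j,2)\setminus B(j,1)$ contains an empty spherical shell of width $1/(m+1)$. We may thus choose smooth functions $0\le\beta_j\le1$, equal to $1$ on $B(j,1)$ and to $0$ off $B(j,2)$, whose gradients are bounded by $Cm$ and supported at distance at least $c/m$ from $\omega\cup\omega'$. Take
\[
\chi=\Big(1-\prod_{j\in\Lambda_n}(1-\beta_j)\Big)\Big(1-\sum_{j\text{ active}}\gamma(\cdot-j)\Big).
\]
On the cube $|x|_\infty\le n+1/2$ the first factor is $1$, so this cube contributes $-\sum_{j\in\Lambda_n}Z_j$ to $\int\nabla\chi\cdot\mathcal J$. Outside the cube we use the interior gradient estimate for harmonic functions at scale $1/m$. We get
\[
\Big|\sum_{j\in\Lambda_n}Z_j\Big|\le Cm^2\int_{n-1\le|x|_\infty\le n+3}(v_\omega^2+v_{\omega'}^2)=O_\PP(n^{5/2}).
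\]
So the averages $|\Lambda_n|^{-1}\sum_{j\in\Lambda_n}Z_j$ tend to zero in probability. They are uniformly integrable and have mean $\E Z_0$. Hence $\E Z_0=0$.

\emph{Step 3: $\eps\to0$.} Condition on the origin being marked. The mean of $Z_0$ is still zero, and $\omega,\omega'$ are still Poisson. Now $Z_0=\mathsf w(F(\omega),F(\omega'))$, where $F(\omega)=\one_{\mathcal C}v_\omega|_{B'}$ is square integrable with values in $\mathcal H$. Approximate $F$ in mean square by bounded $\mathcal H$-valued functions depending on bounded regions. The resulting error in the mean of $Z_0$ is uniform in $\eps$, because the marginals are fixed.

As $\eps\to0$, the law of $(\omega,\omega')$ in any bounded region converges in total variation to the law obtained when only the origin is marked. Thus the mean of $Z_0$ also vanishes for that coupling:
\[
\E\Big[\one_{\mathcal C}\iint\big(1+\theta\phi(\eta)\psi(\eta')\big)\,\mathsf w(v_\eta,v_{\eta'})\,\varpi(d\eta)\varpi(d\eta')\Big]=0 .
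\]
The term without $\theta$ is zero by antisymmetry. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:loc}]
Put $h=v_\emptyset$. It is harmonic, hence nonzero almost everywhere. For $\eta=(y_1,\dots,y_n)$ write
\[
v_\eta=h+k_\eta+\sum_i\frac{q_i(\eta)}{|\cdot-y_i|},
\]
with $k_\eta$ harmonic in $B'$. Let $\Gamma(\eta)$ be the matrix with zero diagonal and off-diagonal entries $|y_i-y_j|^{-1}$. Condition \eqref{eq:bc}, and \eqref{eq:rec} combined with Green's formula, give
\begin{align}
(h+k_\eta)(y_i)&=-\big(\Gamma(\eta)q(\eta)\big)_i,\label{eq:bc2}\\
\sum_iq_i(\eta)\,k_{\eta'}(y_i)&=\sum_iq_i(\eta')\,k_\eta(y_i').\label{eq:rec2}
\end{align}
These hold for Lebesgue almost all tuples $\eta,\eta'$ of any given lengths. For a single point we write $q(y)$ and $k_y$. Suppose that $q(y)\ne0$ on a set of positive measure.

\emph{Step 1: a symmetric kernel.} By \eqref{eq:rec2}, $q(y)k_{y'}(y)=q(y')k_y(y')$ a.e. For a.e.\ $y$ with $q(y)=0$, the harmonic function $k_y$ therefore vanishes on a set of positive measure. Then $k_y\equiv0$, and $h(y)=0$ by \eqref{eq:bc2}. Hence $q\ne0$ a.e.

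The kernel $S(x,y)=k_y(x)/q(y)$ is harmonic in $x$ and symmetric a.e., and $S(y,y)=-h(y)/q(y)$. Taking $\eta'=\{x\}$ in \eqref{eq:rec2} gives $k_\eta(x)=\sum_jS(x,y_j)q_j(\eta)$ for a.e.\ $x\in B$, and then for all $x$ by continuity. So, for a.e.\ $\eta$, the matrix $\mathsf M(\eta)=\Gamma(\eta)+(S(y_i,y_j))_{ij}$ is symmetric and
\begin{equation}\label{eq:sys}
\mathsf M(\eta)q(\eta)=-(h(y_i))_i .
\end{equation}

\emph{Step 2: regularity in the positions.} Let $F_n(\eta)=\sum_{i=1}^nq_i(\eta)h(y_i)$ and $m(\eta)=\|v_\eta\|_{L^2(B')}$. On a compact set of $n$-tuples of distinct points, the charges are bounded by $Cm(\eta)$, as one sees by comparing the means of $v_\eta$ over two small annuli around $y_i$. Hence also $\sup_B|\nabla(h+k_\eta)|\le Cm(\eta)$. By \eqref{eq:rec2} and then \eqref{eq:bc2},
\begin{align*}
F_n(\eta)-F_n(\eta')&=\sum_iq_i(\eta)(h+k_{\eta'})(y_i)-\sum_iq_i(\eta')(h+k_\eta)(y_i')\\
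&=q(\eta)\cdot\big(\Gamma(\eta)-\Gamma(\eta')\big)q(\eta')+O\big(|\eta-\eta'|\,m(\eta)m(\eta')\big).
\end{align*}
So, locally and for a.e.\ pair,
\[
|F_n(\eta)-F_n(\eta')|\le C|\eta-\eta'|\big(m(\eta)^2+m(\eta')^2\big).
\]
This is Haj{\l}asz's pointwise inequality \cite{Ha}. As $m^2$ is integrable, the difference quotients of $F_n$ are locally uniformly integrable. Thus $F_n\in W^{1,1}_{\rm loc}$ on the set of tuples of distinct points. In particular, on a.e.\ line with a given direction, $F_n$ agrees a.e.\ with a continuous function.

\emph{Step 3: a resonance of four points.} Let $a_1=0,a_2,a_3$ be an equilateral triangle of side $1$, and let $e$ be a unit normal to it. Put $a_4=te$, where $1/10\le t\le1/2$. The upper left $3\times3$ block $\Gamma_3$ of $\Gamma(a_1,\dots,a_4)$ has inverse $\frac12\one\one^T-\mathrm{Id}$, where $\one=(1,1,1)^T$. The last column begins with $w=(1/t,b,b)^T$, where $b=(1+t^2)^{-1/2}$. Set
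\[
s_0(t)=-w\cdot\Gamma_3^{-1}w=\frac1{2t}\Big(\frac1t-4b\Big),\qquad n_0(t)=1-w\cdot\Gamma_3^{-1}\one=1-\frac1{2t}-b .
\]
Then $s_0(1/10)>0>s_0(1/2)$ and $n_0\le-b<0$.

Choose $c$ such that $E=\{y\in B:\sup_B|S(\cdot,y)|\le c\}$ has positive measure. By Steps 1 and 2 and Fubini's theorem, there is a density point $y^*\in B$ of $E$, with $h(y^*)\ne0$, such that the segment $\mathcal L=(y^*+\R e)\cap B$ has the following properties.
\begin{itemize}
\item $F_1$ agrees a.e.\ on $\mathcal L$ with a continuous function that is nonzero at $y^*$. Hence $S(y,y)=-h(y)^2/F_1(y)$ agrees a.e.\ on $\mathcal L$, near $y^*$, with a continuous function.
\item For a.e.\ $(y_1,y_2,y_3)$, the symmetry of $\mathsf M$ and \eqref{eq:sys} hold for a.e.\ $y_4\in\mathcal L$, and $y_4\mapsto F_4(y_1,\dots,y_4)$ agrees a.e.\ on $\mathcal L$ with a continuous function.
\end{itemize}
As $y^*$ is a density point, for $\delta\to0$ we can choose such triples in $E^3$ with $y_j=y^*+\delta(a_j+o(1))$. Put $y_4=y^*+\delta te$.

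The entries $S(y_i,y_j)$ with $j\le3$ are continuous in $t$ and bounded by $c$. So $\delta\mathsf M$ agrees for a.e.\ $t$ with a symmetric matrix that is continuous in $t$ and tends uniformly to $\Gamma(a_1,\dots,a_4)$ as $\delta\to0$. Eliminating the first three charges from \eqref{eq:sys}, we obtain for a.e.\ $t$
\[
s_\delta(t)\,q_4=-\delta\,n_\delta(t),\qquad F_4=C_\delta+n_\delta(t)\,q_4 .
\]
Here $C_\delta$ does not depend on $t$, the functions $s_\delta,n_\delta$ are continuous, and $s_\delta\to s_0$, $n_\delta\to h(y^*)n_0$ uniformly. For small $\delta$, the function $s_\delta$ has a zero and $n_\delta$ has none. So $s_\delta\ne0$ a.e., and $F_4=C_\delta-\delta n_\delta^2/s_\delta$ is not essentially bounded on $[1/10,1/2]$. This contradicts the second property of $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:liou}]
Suppose $v\ne0$. The event $\{v_\omega\equiv0\}$ is translation invariant, so by ergodicity it has probability zero. By analyticity, $v_\omega\not\equiv0$ on $B'$ almost surely. Since $\varpi(\{\emptyset\})>0$, we get $v_\emptyset\not\equiv0$ for a.e.\ $\omega^e$. Lemmas \ref{lm:rec} and \ref{lm:loc} now give, almost surely: if $\omega\cap B'$ is a single point and this point lies in $B$, then its charge is zero.

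The intensity was arbitrary, so the same holds for all rational translates and dilates of the pair $B\subset B'$. Every point of $\omega$ is isolated in this way by some such pair. Hence all charges vanish, and $v_\omega$ is harmonic on $\R^3$. Caccioppoli's inequality on balls of radius $n$ and stationarity give $\E|\nabla v_\omega(0)|^2\le Cn^{-2}\E v^2$ for all $n$. So $v_\omega$ is constant. By \eqref{eq:bc} it vanishes on $\omega$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{th:main}, \ref{th:clt} and \ref{th:thr}}\label{sec:proof}

We now combine the three propositions, and then give the examples announced in the introduction.

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:clt}]
Let $\eps>0$. By Lemma \ref{lm:K} we can choose $\lambda$ such that $\PP(\cE_N^c)\le\eps$ for all $N$. On $\cE_N$, Proposition \ref{pr:mono} gives $R_N(-\lambda)-R=-T_N+o_\PP(N^{-s})$ in Hilbert--Schmidt norm, with $T_N=O_\PP(N^{-1/2})$.

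The operator $1-(z+\lambda)R$ has the inverse $\mathsf C=1+(z+\lambda)R(z)$. So, on $\cE_N$ and outside an event of vanishing probability, $1-(z+\lambda)R_N(-\lambda)$ has an inverse $\mathsf C_N=\mathsf C+o_\PP(1)$. Then $z\notin\sigma(H_N)$ and
\[
R_N(z)-R(z)=\mathsf C_N\big(R_N(-\lambda)-R\big)\mathsf C=-\mathsf CT_N\mathsf C+o_\PP(N^{-s}).
\]
Since $H$ is real, $R(z;y,\cdot)=\mathsf Cr(y)$ and $\mathsf C\Pi(y)\mathsf C=\Pi_z(y)$. Thus $\mathsf CT_N\mathsf C$ does not depend on $\lambda$, and $\E\|\Pi_z(y_1)\|_\HS^2\le C[r]_4^4<\infty$. As $\eps$ is arbitrary, Theorem \ref{th:main} and the expansion in Theorem \ref{th:clt} follow. Convergence in distribution is the central limit theorem for i.i.d.\ square integrable vectors in a separable Hilbert space.

If $\Pi_z(y_1)$ were almost surely constant, then $\psi^2$ would be a.e.\ constant on $\{W>0\}$ for every $\psi=R(z)f$. By density this would hold for all $\psi\in L^2$, which is false. So for $a\ne0$ some linear functional of the limit is a nondegenerate Gaussian variable, and the limit is almost surely nonzero.
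\end{proof}

\begin{proof}[Proof of Theorem \ref{th:thr}]
(a) Let $f\in C_c^\infty$. By Lemma \ref{lm:Y} and Propositions \ref{pr:mono} and \ref{pr:dip}, we have $\tilde R_Nf\to Rf$ and $(H_N-z)\tilde R_Nf\to(H-z)Rf$ in probability. As $\|R_N(z)\|\le|\operatorname{Im}z|^{-1}$, it follows that $R_N(z)(H-z)Rf\to Rf$. The vectors $(H-z)Rf$ are dense, which proves strong convergence.

Now take $\zeta\in\cZ$ with $\|\zeta\|_2=1$, and $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near $0$. Put
\[
\zeta_N(x)=N^{3/2}\zeta(N(x-y_1))\,\chi(N^{2/5}(x-y_1)).
\]
With probability $1-O(N^{-1/5})$, no other obstacle lies within $2N^{-2/5}$ of $y_1$. Then $\zeta=O(|x|^{-3})$ and $\nabla\zeta=O(|x|^{-4})$ give $\|H_N\zeta_N\|_2\le CN^{-1/10}$. Hence $R_N(z)\zeta_N=-\zeta_N/z+o(1)$, with $\|\zeta_N\|_2\to1$. On the other hand $D(H)=H^2\subset L^\infty$, so $R(z)$ is bounded from $L^1$ to $L^2$. Since $\|\zeta_N\|_1\to0$, we get $R(z)\zeta_N\to0$.

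(b) Suppose that a subsequence converges to a selfadjoint operator $H_\infty$. Passing to a further subsequence, we may assume that almost surely $H_N\to H_\infty$ in the strong resolvent sense and $\one_{\cE_N}\|\tilde R_N-R\|\to0$. For large $\Lambda$, conditions (Y1)--(Y4) hold together with probability at least $c_1/2$. By Fatou's lemma there is a realization with both convergences for which (Y1)--(Y4) hold infinitely often. Fix it, and keep only those $N$.

If $\psi_N\wto\psi$ and $(H_N-z)\psi_N\wto\varphi$, then $(H_\infty-z)\psi=\varphi$. To see this, pass to the limit in $(f,\psi_N)=(R_N(\bar z)f,(H_N-z)\psi_N)$. Applied to Proposition \ref{pr:dip}(i), this shows that $H_\infty=H$ on the core $R\,C_c^\infty$, so $H_\infty=H$. Applied to a nonzero weak limit point $\Psi$ of the sequence in Proposition \ref{pr:dip}(ii), it gives $(H+\lambda)\Psi=0$. This contradicts $-\lambda\notin\sigma(H)$.

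(c) By density we may take $f$ bounded and compactly supported. Put $\psi_N=R_N(z)f$. Since $\operatorname{Im}(f,\psi_N)=\operatorname{Im}z\,\|\psi_N\|_2^2$, it suffices to show that $\E(f,\psi_N)\to0$ along every free ultrafilter. Fix one, and take all limits along it. We use a form of stochastic two-scale convergence in the mean \cite{BMW}.

Let $\omega_{N,x}=(Y_N-x)/\ell$. Let $\mathsf P_t$ be the Poisson law of intensity $t\ge0$, and put $\mathsf Q(dx,d\omega)=dx\,\mathsf P_{W(x)}(d\omega)$. At a Lebesgue point $x$ of $W$, the law of $\omega_{N,x}$ in any bounded region converges in total variation to that given by $\mathsf P_{W(x)}$.

Consider bounded measurable functions $F(x,\omega)$ that vanish for large $|x|$ and depend on $\omega$ only in a fixed bounded region. They are dense in $L^2(\mathsf Q)$, and $\E\int|F(x,\omega_{N,x})|^2dx\to\|F\|_{L^2(\mathsf Q)}^2$. Since $\|\psi_N\|_2\le C$, Riesz's theorem gives $v\in L^2(\mathsf Q)$ such that, for all these $F$,
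\begin{equation}\label{eq:two}
\lim\E\int F(x,\omega_{N,x})\psi_N(x)\,dx=\int Fv\,d\mathsf Q .
\end{equation}
Let $\varphi\in C_c(\R^3)$. Let $\Theta(\omega,\xi)$ be bounded, compactly supported in $\xi$, and dependent on $\omega$ only in a bounded region. Then
\begin{equation}\label{eq:two2}
\lim\E\iint\varphi(x)\Theta(\omega_{N,x},\xi)\psi_N(x+\ell\xi)\,d\xi\,dx=\int\varphi(x)\int\Theta(\omega,\xi)\,v(x,\omega-\xi)\,d\xi\,d\mathsf Q .
\end{equation}
Indeed, substitute $x\to x-\ell\xi$ and use the uniform continuity of $\varphi$. Then apply \eqref{eq:two} to $F=\varphi(x)\int\Theta(\omega+\xi,\xi)\,d\xi$, and use the translation invariance of $\mathsf P_t$.

With $m=N\ell\to\infty$, we have
\begin{equation}\label{eq:micro}
\Big(-\Delta_\xi+\sum_{y\in\omega_{N,x}}m^2V(m(\xi-y))\Big)\psi_N(x+\ell\xi)=\ell^2(z\psi_N+f)(x+\ell\xi).
\end{equation}
We test this equation with functions supported in a fixed ball $O$ and bounded in $L^2$. After integration against $\varphi(x)$, the right side contributes $O(\ell^2)$. Below, $\theta(\omega)$ is a bounded function depending on a bounded region.

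First let $\chi\in C_c^\infty(O)$, and let $\theta$ vanish unless $\omega\cap O=\emptyset$. Testing with $\theta(\omega_{N,x})\chi$ shows that \eqref{eq:two2} vanishes for $\Theta=\theta\Delta\chi$. Here $\varphi$ and $\theta$ are arbitrary, and countably many $O$ and $\chi$ suffice. Hence, for $\mathsf Q$-a.e.\ $(x,\omega)$, the function $\xi\mapsto v(x,\omega-\xi)$ is harmonic off $\omega$. It is locally square integrable, so near each $y\in\omega$ it equals $q/|\xi-y|+h_y(\xi)$ with $h_y$ harmonic.

Next let $\chi\in C_c^\infty(O)$ equal $1$ on the concentric ball $\frac12O$. Let $\theta$ vanish unless $\omega\cap O$ is a single point $y$ and $y\in\frac13O$. Since zero is a resonance, there is $\zeta\in\cZ$ with $\zeta(\xi)=|\xi|^{-1}+O(|\xi|^{-2})$. Put $\zeta_m(\xi)=m\zeta(m(\xi-y))$. Then $\chi\zeta_m$ is bounded in $L^2$, and for large $m$ the operator in \eqref{eq:micro} maps it to $-[\Delta,\chi]\zeta_m$. This converges to $-[\Delta,\chi]|\xi-y|^{-1}$, uniformly in $\xi$ and $y$. So \eqref{eq:two2} vanishes for $\Theta=\theta\,[\Delta,\chi]|\xi-y|^{-1}$. By Green's formula, the inner integral on its right side is $4\pi\theta\,h_y(y)$. Again countably many balls suffice, and we conclude that, $\mathsf Q$-a.e., $h_y(y)=0$ for all $y\in\omega$.

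Thus $v(x,\cdot)$ is a stationary solution for a.e.\ $x$ with $W(x)>0$. It vanishes by Proposition \ref{pr:liou}. Taking $F=\bar f$ in \eqref{eq:two} gives $\lim\E(f,\psi_N)=0$. The last assertion of (c) follows because the resolvent of a selfadjoint operator is injective.
\end{proof}

\begin{remark}\label{rem:W}
For every $V$ as in Theorem \ref{th:main} with $a<0$, norm convergence fails for some smooth $W$ that lies in $L^p$ for all $1\le p<3/2$. Take $0\le F\in C_c^\infty$ such that $-\Delta+\alpha F$ has a negative eigenvalue. For large $n$ there is $t_n\in(0,1)$ such that $-\Delta+\alpha t_n4^nF(2^n\cdot)$ has lowest eigenvalue $-1$. Let
\[
W=W_0+\sum_{n\ge n_0}t_n4^nF(2^n(\cdot-x_n)),
\]
where $n_0$ is large and $0\le W_0\in C_c^\infty$ makes the total mass one. The $n$-th term has $L^p$ norm $O(2^{n(2-3/p)})$. If the $x_n$ are sparse enough, the truncated eigenfunctions form a singular Weyl sequence in $C_c^\infty$ at energy $-1$. So $-1$ lies in the essential spectrum of every selfadjoint extension of $(-\Delta+\alpha W)|_{C_c^\infty}$. But $R_N(z)-(-\Delta-z)^{-1}$ is compact, so any norm resolvent limit of $H_N$ has essential spectrum $[0,\infty)$.
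\end{remark}

\begin{remark}\label{rem:V}
Let $V=(1+|x|)^{-3-s}$ with $0<s<1/2$, so that $V$ has all moments of order less than $s$. Let $W$ be bounded with compact support. Take $0\ne\psi\in C_c^\infty$ supported away from the support of $W$, and put $f=(H+1)\psi$. On the support of $\psi$, the potential $V_N=\sum_iV_i^N$ is comparable to $N^{-s}$. From $\psi-R_N(-1)f=R_N(-1)V_N\psi$ we get
\[
\big(f,(R(-1)-R_N(-1))f\big)=(\psi,V_N\psi)-\big(V_N\psi,R_N(-1)V_N\psi\big)\ge cN^{-s}.
\]
Hence the rates in Theorem \ref{th:main} cannot be improved by any power of $N$, and no moment of order less than $1/2$ is enough for the rate $N^{-1/2}$.
\end{remark}

\end{document}
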